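\documentclass{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ran}{r_\mathrm{an}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
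\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\corank}{corank}

\numberwithin{equation}{section}

\begin{document}

\title[Small twists of analytic rank 0 and 1]{Small quadratic twists of elliptic curves \\ with analytic rank zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of conductor $N$ with surjective mod-2 representation. We show that $E$ has quadratic twists of analytic rank zero and one by discriminants of size $O_\varepsilon(N^\varepsilon)$. In particular, if $E$ has analytic rank at most one, it has a nontorsion Heegner point of discriminant $O_\varepsilon(N^\varepsilon)$. The main step is an unconditional theorem on Selmer coranks, which we combine with three theorems announced by OpenAI in 2026.
\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over $\Q$ with conductor $N$ and minimal discriminant $\Delta$. We write $E^d$ for its twist by a squarefree integer $d$, $\ran(E)$ for the order of vanishing of $L(E/\Q,s)$ at $s=1$, and $\Sel_n(E)$ for its $n$-Selmer group. The number of prime factors of $N$ is $\omega(N)$. The mod-2 representation $\overline\rho_{E,2}$ is surjective exactly when $E(\Q)[2]=0$ and $\Delta$ is not a square. This is true of almost all curves ordered by height, and of every semistable curve without rational 2-torsion.

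The method of Gross--Zagier \cite{GZ} and Kolyvagin begins with the choice of a Heegner discriminant $d$ for which $\ran(E)+\ran(E^d)=1$. Miller \cite{Miller} used it to give an algorithm for proving the Birch and Swinnerton-Dyer formula for a given curve with $\ran(E)\le1$. That algorithm finds $d$ by a search, and its cost grows with the conductor $d^2N$ of the twist. A general proof of the formula in these ranks has now been announced \cite{OBSD}, and it too uses auxiliary twists. Suitable twists exist by \cite{Wald,BFH,MM}, and Goldfeld's conjecture on their density has been announced in \cite{OGold}, following work of Smith \cite{Smith}.

These results concern a fixed curve and do not say how soon the first such twist appears. Hoffstein and Kontorovich \cite{HK} proved that $L(E^d/\Q,1)\neq0$ for some $|d|\ll_\varepsilon N^{1+\varepsilon}$. The expected bound is $N^\varepsilon$. For the curves considered here we know of no earlier proof of it, even under the generalized Riemann hypothesis.

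\begin{defn}
A squarefree integer $d\ne1$ is \emph{admissible} for $E$ if every prime dividing $2N$ splits in $\Q(\sqrt d)$. We also put
\[
B(E)=\dim_{\F_2}\Sel_2(E)+\omega(N)+\log\log N .
\]
\end{defn}

The usual 2-descent bound, in terms of the class number of a cubic field, gives $B(E)\ll\log N$.

\begin{thm}\label{main}
Suppose $\overline\rho_{E,2}$ is surjective, and let $\varepsilon>0$. There are admissible integers $d_0,d_1$ of opposite signs such that
\[
\ran(E^{d_0})=0,\qquad \ran(E^{d_1})=1,\qquad |d_0|,|d_1|\le C_\varepsilon N^\varepsilon ,
\]
where $C_\varepsilon$ depends only on $\varepsilon$.
\end{thm}

\begin{cor}\label{heegner}
If moreover $\ran(E)\le1$, there is an imaginary quadratic field $K$, of discriminant at most $C_\varepsilon N^\varepsilon$ in absolute value, which satisfies the Heegner hypothesis for $E$ and whose Heegner point $y_K$ is nontorsion.
\end{cor}

The proofs of these two statements use three results announced by OpenAI in 2026: Vojta's inequality, a zero-free half-plane for Dirichlet $L$-functions, and the 2-converse theorem. They are quoted as Theorems \ref{vojta}, \ref{qrh} and \ref{converse}. We have not verified their proofs, and a reader who prefers to do so may treat them as hypotheses. Our main technical result is independent of all three.

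\begin{thm}\label{core}
There is an absolute constant $C_0$ with the following property. Suppose that $\overline\rho_{E,2}$ is surjective, that $\log Q\ge C_0\sqrt{B(E)\log N}$, and that at least $Q/(10\log Q)$ primes $p\in(Q,2Q]$ satisfy $(\Delta/p)=-1$. Then some product $d$ of two or four of these primes is admissible and satisfies
\[
\corank_{\Z_2}\Sel_{2^\infty}(E^d)\le1 .
\]
\end{thm}

The standard way to shrink a Selmer group, due to Mazur and Rubin \cite{MR}, is to twist by primes with prescribed Frobenius in the fields cut out by Selmer classes. No form of Chebotarev's theorem is known for these fields in the range $p\le N^\varepsilon$. The same difficulty affects the fields which govern the Cassels--Tate pairing on $\Sel_2$. We therefore leave both uncontrolled and go one descent further. On the twists $E^{qr}$, the next pairing varies with $r$ according to fields which move with $q$, and a large sieve applies to those. The idea of comparing higher pairings across a grid of twists is Smith's \cite{Smith16,Smith}. What we add is a power saving, uniform in $E$, for each single pair of Selmer classes. It uses only primes whose existence is guaranteed by Dirichlet characters, and we combine it with a counting argument that loses only a fixed power of $\#\Sel_2(E)$.

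Sections \ref{twists}, \ref{ct} and \ref{sieve} collect what we need about twists, pairings and sums over primes. Section \ref{second} proves the power saving. Section \ref{bound} deduces $\#\Sel_2(E)\ll_\varepsilon N^\varepsilon$ from Vojta's inequality. The theorems above are proved in Section \ref{proofs}, and Section \ref{remaining} discusses the curves we do not treat. Until then $\overline\rho_{E,2}$ is surjective. The letters $c$ and $C$ in estimates denote positive absolute constants, which may change from line to line.

\section{Quadratic twists}\label{twists}
Put $G=G_\Q$, $M=E[2]$ and $F=\Q(M)$, so that $\Gal(F/\Q)\cong S_3$. Let $S$ consist of $\infty$ and the primes dividing $2N$. We write $\mu_2$ additively. Thus the Weil pairing is $e:M\times M\to\F_2$, and the character of $\Q(\sqrt d)$ is $\chi_d:G\to\F_2$. We regard $E^d(\Qb)$ as the group $E(\Qb)$ with $\sigma$ acting by $(-1)^{\chi_d(\sigma)}\sigma$. Then $E^d[2]=M$, and the Kummer images at a place $v$ depend only on the restriction of $\chi_d$ to $G_{\Q_v}$.

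We denote coboundaries by $\partial$. A 1-cochain is \emph{unramified} at a prime if it vanishes on all inertia groups above that prime. A class is \emph{trivial} at a prime if its localization there is zero.

Call $p\notin S$ a \emph{transposition prime} if $(\Delta/p)=-1$. A Frobenius element $\sigma$ at $p$ then acts on $M$ as a transposition, and $M^\sigma=(\sigma-1)M$ has order two. The group $H^1(\Q_p,M)$ has dimension two, and its unramified subgroup $M/(\sigma-1)M$ is a line.

\begin{lem}\label{local}
Let $p\mid d$ be a transposition prime. The Kummer image of $E^d$ in $H^1(\Q_p,M)$ is a line which is not the unramified line and does not depend on $d$. Also $2E^d(\Q_p)=4E^d(\Q_p)$.
\end{lem}
\begin{proof}
Inertia acts on $E^d[2^\infty]$ through $-1$, so $E^d(\Q_p)$ is the product of $M^\sigma=\{0,m\}$ and a uniquely 2-divisible group. If $2\tilde m=m$, the Kummer cocycle of $m$ is $\gamma\mapsto(-1)^{\chi_d(\gamma)}\gamma\tilde m-\tilde m$, which is ramified. Adding the nontrivial unramified character to $\chi_d$ changes it by the unramified cocycle with value $m$ at $\sigma$. This is a coboundary because $m\in(\sigma-1)M$.
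\end{proof}

We call this line the \emph{transverse} line. For a finite set $T$ of transposition primes, let $\Sel(T)\subset H^1(\Q,M)$ be defined by the transverse condition at $T$ and the Kummer conditions of $E$ elsewhere. If $d=\prod_{p\in T}p$ is admissible, then $\Sel(T)=\Sel_2(E^d)$. The next lemma is standard; compare \cite{MR,KMR}.

\begin{lem}\label{change}
Let $q,q'\notin T$ be distinct transposition primes.
\begin{enumerate}
\item If $\Sel(T)$ is not trivial at $q$, then $\Sel(T\cup\{q\})$ is the subgroup of its classes which are trivial at $q$.
\item If $\Sel(T)$ is trivial at $q$, then $\Sel(T\cup\{q\})=\Sel(T)\oplus\langle b_q\rangle$ for a class $b_q$ ramified at $q$.
\item If $\Sel(T)$ is trivial at $q$ and $q'$, then dropping the conditions at both primes enlarges it to $\Sel(T)\oplus\langle b_q,b_{q'}\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
The local Tate pairings come from quadratic forms which vanish on the Kummer image of every twist and whose sum vanishes on global classes; see \cite[\S4]{PR} and \cite[\S5]{KMR}. By Poitou--Tate duality, the group obtained by dropping the condition at $q$ maps onto a line in $H^1(\Q_q,M)$. The quadratic form vanishes on this line. A nondegenerate plane has at most two isotropic lines, so the line is either unramified or transverse. These are cases (1) and (2). In (3), duality shows that the image in $H^1(\Q_q,M)\oplus H^1(\Q_{q'},M)$ has dimension two.
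\end{proof}

\section{The Cassels--Tate pairing}\label{ct}
We write $\langle\ ,\ \rangle_A$ for the Cassels--Tate pairing of an elliptic curve $A$ over a number field, pulled back to its Selmer groups. It is alternating, and its kernel on $\Sel_{2^\infty}$ is the maximal divisible subgroup \cite[I.6]{Milne}. Restriction and corestriction are adjoint for it \cite{Fisher}. We identify $\frac12\Z/\Z$ with $\F_2$.

Since $E(\Q)[2]=0$, we have $\Sel_{2^k}(E^d)=\Sel_{2^\infty}(E^d)[2^k]$. The radical of the pairing on $\Sel_2(E^d)$ is $V_1(d)=2\,\Sel_4(E^d)$. On this space there is a second alternating $\F_2$-valued pairing,
\[
\langle\xi,\zeta\rangle_d^{(2)}=\langle x,\zeta\rangle_{E^d},\qquad\text{where }x\in\Sel_4(E^d)\text{ and }2x=\xi .
\]

\begin{lem}\label{count}
If $\Sel_{2^\infty}(E^d)$ has corank at least two, then
\[
\sum_{\xi,\zeta}(-1)^{\langle\xi,\zeta\rangle_d^{(2)}}\ge1,
\]
where the sum is over linearly independent pairs in $V_1(d)$.
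\end{lem}
\begin{proof}
The radical of the second pairing contains the 2-torsion of the divisible subgroup. The sum over all pairs is therefore at least $4\#V_1(d)$. There are only $3\#V_1(d)-2$ dependent pairs.
\end{proof}

We now recall how the first pairing changes under twisting. Let $A$ be an elliptic curve over a number field $K$, and let $\Sigma$ be a finite set of places containing those above $2$ and $\infty$. Let $\chi:G_K\to\F_2$ be a character which is locally trivial on $\Sigma$, and let $R$ be the set of primes where it ramifies. Suppose that $A[2]$ is unramified outside $\Sigma$ and that $A$ has good reduction outside $\Sigma\cup R$.

Let $a,b$ be cocycles whose classes lie in $\Sel_2(A/K)$ and are trivial at $R$. These classes also lie in $\Sel_2(A^\chi/K)$. The class of $a\cup b$ is locally trivial everywhere, so there is a cochain $f$ with $\partial f=a\cup b$, that is,
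\begin{equation}\label{heis}
f(\sigma\sigma')=f(\sigma)+f(\sigma')+e(a(\sigma),\sigma b(\sigma')).
\end{equation}
Outside $\Sigma$, the restriction of $f$ to an inertia group is a character. Let $\fb$ be the product of the primes outside $\Sigma$ where it is nontrivial. Adding a quadratic character to $f$, we can arrange that $\fb=1$ if $K=\Q$. By Minkowski's bound we can likewise arrange that $\Nm\fb\le\frac12\sqrt{\operatorname{disc}K}$ if $K$ is real quadratic.

If $a(\sigma)=(\sigma-1)m$ for some $m\in A[2]$ and $b(\sigma)\in(\sigma-1)A[2]$, put
\begin{equation}\label{kappa}
\kappa(\sigma)=(-1)^{f(\sigma)+e(m,b(\sigma))}.
\end{equation}
This does not depend on $m$. For all other $\sigma$ put $\kappa(\sigma)=0$.

\begin{prop}\label{variation}
If $\fb$ is prime to $R$, then for any choice of Frobenius elements,
\[
(-1)^{\langle a,b\rangle_{A^\chi}+\langle a,b\rangle_A}=(-1)^{\chi(\fb)}\prod_{\p\in R}\kappa(\Frob_\p).
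\]
\end{prop}
\begin{proof}
At each place $v$ choose cocycles $y_v$ and $y_v'$, with values in $A[4]$ and $A^\chi[4]$, which lie in the Kummer images and satisfy $2y_v=2y'_v=a$ on $G_{K_v}$. Then
\[
\langle a,b\rangle_{A^\chi}+\langle a,b\rangle_A=\sum_v\inv_v\bigl((y'_v-y_v)\cup b+\chi\cup f\bigr).
\]
This formula goes back to Smith \cite[Thm.~3.2]{Smith16} and Morgan \cite{Morgan}; in this form it is \cite[(3.2)]{KY}.

For $v\in\Sigma$ take $y'_v=y_v$, so that the term vanishes. For $v\notin\Sigma\cup R$ every cochain except possibly $f$ is unramified. The term is then $\chi(\Frob_v)$ if $v\mid\fb$, and zero otherwise.

For $v\in R$ write $a=\partial m$ locally, choose $\tilde m$ with $2\tilde m=m$, and let $y_v,y'_v$ be the coboundaries of $\tilde m$ for the two actions. Then $y'_v-y_v=\chi\cup m$, and the term is $\inv_v(\chi\cup(m\cup b+f))$. Here $m\cup b+f$ is an unramified character and $\chi$ is ramified, so the invariant is the value of $m\cup b+f$ at Frobenius.
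\end{proof}

\section{Sums over primes}\label{sieve}
Let $L/\Q$ be a finite Galois extension and $\Phi$ a function on its Galois group. For a prime $r$, let $\Phi(r)$ be the mean of $\Phi$ over the Frobenius class of $r$, with $\Phi(r)=0$ if $r$ ramifies. Let $I_q$ be the normal subgroup generated by the inertia groups above $q$. We say that $\Phi$ is \emph{balanced at $q$} if it sums to zero on each coset of $I_q$.

The next lemma combines a Rankin--Selberg large sieve, as in \cite{DK}, with the classical device of raising a short sum to a high power.

\begin{lem}\label{largesieve}
Fix $n\ge1$, and let $Y\ge Q\ge3$. Let $\cQ,\cR$ be sets of transposition primes in $(Q,2Q]$. For each $q\in\cQ$ let $L_q\supset F$ be a Galois number field such that:
\begin{enumerate}
\item $[L_q:F]$ is a power of two and is at most $n$;
\item the product of the primes ramified in $L_q$ is at most $Y$;
\item no prime of $\cQ\setminus\{q\}$ ramifies in $L_q$.
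\end{enumerate}
Let $\Phi_q$ be a function on $\Gal(L_q/\Q)$ which is balanced at $q$, with $|\Phi_q|\le4$. Then
\[
\sum_{q\in\cQ}\Bigl|\sum_{r\in\cR}\Phi_q(r)\Bigr|\ll Q^2(\log Y)^C\exp\Bigl(-c\,\frac{(\log Q)^2}{\log Y}\Bigr),
\]
with constants depending only on $n$.
\end{lem}
\begin{proof}
We may assume $Q>(4n)^2$. Averaging over conjugation preserves balance, so we may also assume that $\Phi_q$ is a class function. Let $F_3$ be a cubic subfield of $F$. Each $r\in\cR$ has a prime $\p_r$ of degree one in $F_3$.

Expand $\Phi_q$ in the irreducible characters of the 2-group $\Gal(L_q/F_3)$, which contains $I_q$. There are $O(1)$ terms, with bounded coefficients. By balance, every representation which occurs is ramified above $q$. It is enough to treat one such representation $\rho_q$ for each $q$. By (3), these are pairwise nonisomorphic representations of $G_{F_3}$.

Define a completely multiplicative function $a_q$ on the ideals of $F_3$ as follows. If $\p$ lies over a prime exceeding $(4n)^2$ and unramified in $L_q$, put $a_q(\p)=\operatorname{tr}\rho_q(\Frob_\p)$. Otherwise put $a_q(\p)=0$. Comparing Euler factors gives
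\[
\sum_\fn a_q(\fn)\overline{a_{q'}(\fn)}\,\Nm\fn^{-s}=L(s,\rho_q\otimes\overline{\rho}_{q'})\,H(s),
\]
where $H$ is holomorphic and $O(Y^C)$ for $\Re s\ge3/4$. Irreducible representations of 2-groups are monomial. So for $q\ne q'$ the $L$-function is a product of entire Hecke $L$-functions, of bounded degree and of conductor $O(Y^C)$. The convexity bound \cite[Ch.~5]{IK} and a shift of contour give
\[
\sum_\fn a_q(\fn)\overline{a_{q'}(\fn)}\exp(-\Nm\fn/X)\ll Y^CX^{3/4}\qquad(q\ne q',\ X\ge3).
\]
For $q=q'$ this sum is $O(X(\log X)^C)$, because
\[
\sum_{\Nm\fn\le x}|a_q(\fn)|^2\le x\prod_{\Nm\p\le x}\bigl(1-|a_q(\p)|^2/\Nm\p\bigr)^{-1}.
\]

Let $k$ be the least integer with $X:=(2Q)^k\ge(QY^C)^4$, so that $k\ll\log Y/\log Q$. By duality, for all complex numbers $c_\fn$,
\[
\sum_q\Bigl|\sum_{\Nm\fn\le X}c_\fn a_q(\fn)\Bigr|^2\ll X(\log Y)^C\sum_\fn|c_\fn|^2 .
\]
Apply this to the $k$th power of $T_q=\sum_{r\in\cR}a_q(\p_r)$, for which $\sum|c_\fn|^2\le k!\,Q^k$. We obtain $\sum_q|T_q|^{2k}\ll(\log Y)^C(2kQ^2)^k$. H\"older's inequality now gives $\sum_q|T_q|\ll Q^{2-1/(2k)}(\log Y)^C$.
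\end{proof}

We will apply the lemma with $n$ an absolute constant and $Y=(NQ)^C$. The bound is then $O(\eta Q^2)$, where
\[
\eta=(\log NQ)^C\exp\Bigl(-c\,\frac{(\log Q)^2}{\log NQ}\Bigr).
\]
We take $c\le1$, so that $\eta\ge1/Q$.

\begin{cor}\label{symbols}
Let $T$ and $\cP$ be disjoint sets of transposition primes in $(Q,2Q]$, with $\#T\le1$. Suppose $\Sel(T)$ is trivial at every prime of $\cP$. For distinct $q,r\in\cP$, put $[q,r]=0$ if the class $b_q$ of Lemma \ref{change} is trivial at $r$, and $[q,r]=1$ otherwise. Then each of the four possible values of $((q/r),[q,r])$ is taken by $(\#\cP)^2/4+O(\eta Q^2)$ pairs.
\end{cor}
\begin{proof}
Let $L_q$ be the extension of $F$ cut out by $\chi_q$ and a cocycle representing $b_q$. The homomorphism $(\chi_q,b_q):I_q\to\F_2\times M$ sends the conjugates of an inertia generator to the three elements $(1,m)$ with $m\ne0$. Hence it is surjective. On any coset of $I_q$ which acts on $M$ as a transposition, the pair $(\chi_q(\sigma),\,b_q(\sigma)\bmod(\sigma-1)M)$ is therefore equidistributed. Apply Lemma \ref{largesieve} to the indicator function of a given value minus $1/4$, extended by zero to the other cosets.
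\end{proof}

\section{Cancellation in the second pairing}\label{second}
Put $V=\Sel_2(E)$. In this section $\cP$ is a set of transposition primes in $(Q,2Q]$ such that:
\begin{itemize}
\item[(a)] for each $v\in S$, all primes of $\cP$ have the same class in $\Q_v^\times/\Q_v^{\times2}$;
\item[(b)] $V$ is trivial at every prime of $\cP$.
\end{itemize}
Fix cocycles $b_q$ as in Lemma \ref{change}, with $T=\emptyset$. Call a pair $(q,r)$ of distinct primes of $\cP$ \emph{good} if $(q/r)=1$ and $[q,r]=1$. Then $qr$ is admissible, and $\Sel_2(E^{qr})=V$ by Lemma \ref{change}. If $(q,r)$ and $(q,r')$ are both good, quadratic reciprocity and (a) show that $rr'$ is a square in $\Q_q$.

Fix cocycles $\xi,\zeta$ representing linearly independent classes in $V$. When $(q,r)$ is good and $\xi,\zeta\in V_1(qr)$, put
\[
s(q,r)=(-1)^{\langle\xi,\zeta\rangle^{(2)}_{qr}}.
\]
Otherwise put $s(q,r)=0$. The aim of the section is the following estimate.

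\begin{thm}\label{cancel}
We have $\sum_{q,r\in\cP}s(q,r)\ll(\#V)^2\eta^{1/2}Q^2$.
\end{thm}

By Proposition \ref{variation} over $\Q$, the linear forms $\langle\xi,\cdot\rangle_{E^{qr}}$ and $\langle\zeta,\cdot\rangle_{E^{qr}}$ on $V$ are each the sum of a form depending only on $q$ and a form depending only on $r$. The support of $s$ therefore consists of the good pairs in at most $(\#V)^2$ disjoint boxes $\cQ\times\cR\subset\cP\times\cP$. Fix one such box.

For each good pair in the box, choose cocycles $x_{q,r},y_{q,r}$ representing classes in $\Sel_4(E^{qr})$, with $2x_{q,r}=\xi$ and $2y_{q,r}=\zeta$ as cocycles. If $x$ and $x'$ are such lifts of $\xi$ for the twists $d$ and $d'$, then $x'-x$ takes values in $M$, and
\begin{equation}\label{diff}
\partial(x'-x)=(\chi_d+\chi_{d'})\cup\xi .
\end{equation}
At a place where $\chi_d=\chi_{d'}$, the cochain $x'-x$ is a cocycle whose class dies in $H^1(\Q_v,E^d)$. It therefore lies in the Kummer image there.

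We first show that the ramification of $x_{q,r}$ at $r$ is determined by Frobenius. The class of $\xi\cup b_q$ is locally trivial everywhere, so we may choose a cochain $f_q$ which is unramified outside $S\cup\{q\}$ and satisfies $\partial f_q=\xi\cup b_q$.

\begin{lem}\label{inertia}
For each $q\in\cQ$ there is an $\epsilon_q\in\F_2$ such that the following holds for all but at most one $r\in\cR$ with $(q,r)$ good. In any decomposition group at $r$, let $\sigma$ be a Frobenius element and $\tau$ an inertia element with $\chi_r(\tau)=1$. Then $x_{q,r}(\tau)$ is the unique $m\in M$ satisfying
\begin{equation}\label{mq}
(\sigma-1)m=\xi(\sigma),\qquad f_q(\sigma)+e(m,b_q(\sigma))=\epsilon_q .
\end{equation}
\end{lem}
\begin{proof}
Locally at $r$, the cocycle $x_{q,r}$ comes from a point of $E^{qr}(\Q_r)$. This point is divisible by 2 because $\xi$ is trivial at $r$, and hence by 4 by Lemma \ref{local}. Thus $x_{q,r}$ is locally the coboundary of some $\tilde m\in E^{qr}[4]$. With $m=2\tilde m$ we have $x_{q,r}(\tau)=m$, and $\xi=\partial m$ locally. The first equation in \eqref{mq} has two solutions. The second separates them, since $b_q(\sigma)\notin(\sigma-1)M$.

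Let $r'\ne r$ be another prime of $\cR$ with $(q,r')$ good, and put $\chi=\chi_{rr'}$. By \eqref{diff},
\[
(x_{q,r}-x_{q,r'})\cup b_q+\chi\cup f_q
\]
is a 2-cocycle, so its local invariants sum to zero. At a place in $S\cup\{q\}$ the character $\chi$ vanishes, and both factors of the first product lie in the Kummer image of $E^{qr}$. The invariant there is zero. It is also zero outside $S\cup\{q,r,r'\}$, where everything is unramified.

At $r$, the cocycle $x_{q,r'}$ is unramified and lifts $\partial m$. Hence $x_{q,r}-x_{q,r'}$ is locally the sum of $\chi\cup m$ and an unramified cocycle. As in Proposition \ref{variation}, the invariant is $f_q(\sigma)+e(m,b_q(\sigma))$. The same computation applies at $r'$, so the two values agree. Fix $r'$ and let $\epsilon_q$ be the value there.
\end{proof}

Write $m_q(\sigma)$ for the solution of \eqref{mq}. It is defined for every $\sigma\in G$ which acts as a transposition and satisfies $\xi(\sigma)\in(\sigma-1)M$ and $b_q(\sigma)\notin(\sigma-1)M$. Define $f_q^*$ and $m_q^*$ in the same way, with $\zeta$ in place of $\xi$.

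For each $r$ fix an inertia element $\tau_r$ with $\chi_r(\tau_r)=1$, and put
\[
\beta(q,r)=(x_{q,r}(\tau_r),y_{q,r}(\tau_r))\in M^2 .
\]
Now fix distinct $q,q'\in\cQ$. Put $K=\Q(\sqrt{qq'})$ and $\psi=\chi_{qq'}$. Over $K$ the curves $E^{qr}$ and $E^{q'r}$ become a single curve $A_r$. If $r\in\cR$ and both $(q,r)$ and $(q',r)$ are good, then $r$ splits in $K$, and we define
\[
u_r=x_{q',r}-x_{q,r},\qquad u_r^*=y_{q',r}-y_{q,r}.
\]
Thus $\partial u_r=\psi\cup\xi$ and $\partial u_r^*=\psi\cup\zeta$. On an inertia group at $r$, the cochain $u_r$ is a homomorphism, and $u_r(\gamma\tau\gamma^{-1})=\gamma u_r(\tau)$ for $\gamma\in G$. So $\beta(q,r)=\beta(q',r)$ if and only if $u_r$ and $u_r^*$ are unramified at $r$, and this can be tested on any inertia group above $r$.

Let $\cR(q,q')$ be the set of $r\in\cR$ for which both pairs are good and $\beta(q,r)=\beta(q',r)$. Put $V'=V\oplus\langle b_q+b_{q'}\rangle$.

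\begin{lem}\label{overK}
Let $r,r_0\in\cR(q,q')$.
\begin{enumerate}
\item The cochains $u_r-u_{r_0}$ and $u^*_r-u^*_{r_0}$ are cocycles, with classes in $V'\oplus\langle b_q\rangle$.
\item Let $u,u^*$ differ from $u_r,u_r^*$ by cocycles with classes in $V'$. Then their restrictions to $G_K$ lie in $\Sel_2(A_r/K)$ and are trivial above $r$, and
\[
s(q,r)s(q',r)=(-1)^{\langle u,u^*\rangle_{A_r}} .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The cochains $u_r,u_r^*$ are unramified outside $S\cup\{q,q'\}$ and lie in the Kummer images at $S$. So (1) follows from Lemma \ref{change}(3).

For (2), abbreviate the four lifts to $x,y,x',y'$. On $G_K$ we have $u_r=\res x'-\res x$, a difference of elements of $\Sel_4(A_r/K)$. Hence $u_r$ lies in $\Sel_2(A_r/K)$. Above $r$ it is both transverse and unramified, so it is trivial there. The same holds for $u_r^*$.

Restriction from $E^{q'r}$ followed by corestriction to $E^{qr}$ is zero, because the composite $E^{q'r}\to\operatorname{Res}_{K/\Q}A_r\to E^{qr}$ is zero. The same is true with $q$ and $q'$ exchanged. By adjointness the cross terms in the pairing vanish, and
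\[
\langle u_r,u_r^*\rangle_{A_r}=\langle x,2y\rangle_{E^{qr}}+\langle x',2y'\rangle_{E^{q'r}}
=\langle\xi,\zeta\rangle^{(2)}_{qr}+\langle\xi,\zeta\rangle^{(2)}_{q'r}.
\]

Now let $a\in V'$. It is trivial at $r$, since $[q,r]=[q',r]=1$. Its restriction to $K$ is unramified above $q$ and $q'$, because $K$ is ramified there, and $A_r$ has good reduction at those primes. Thus $\res a\in\Sel_2(A_r/K)$. Since $\cores\res a=2a=0$, the class $\res a$ is orthogonal to the restrictions of $x,y,x',y'$ and to $\res V$. As $V$ has codimension one in $V'$ and the pairing is alternating, $\res V'$ is isotropic. Therefore $\langle u,u^*\rangle_{A_r}=\langle u_r,u^*_r\rangle_{A_r}$.
\end{proof}

\begin{prop}\label{frobenian}
There are a Galois number field $L\supset F$ and a function $\Phi$ on its Galois group, with $|\Phi|\le4$, such that:
\begin{enumerate}
\item $[L:F]$ is a bounded power of two, and $L$ is unramified outside $S\cup\{q,q'\}$ and a set of primes less than $Q$ whose product is at most $Q^4$;
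\item for all but $O(1)$ primes $r\in\cR$, the value $\Phi(r)$ is $s(q,r)s(q',r)$ if $r\in\cR(q,q')$, and is zero otherwise;
\item $\Phi$ is balanced at $q$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\cR(q,q')$ is empty, take $L=F$ and $\Phi=0$. Otherwise fix $r_0\in\cR(q,q')$. For $t=(i,j)\in\F_2^2$ put
\[
u^t=u_{r_0}+ib_q,\qquad u^{*t}=u^*_{r_0}+jb_q .
\]
By Lemma \ref{overK}(1), each $r\in\cR(q,q')$ has a unique \emph{type} $t$ for which Lemma \ref{overK}(2) applies to $u^t,u^{*t}$. For any other $t$, one of $u^t,u^{*t}$ is nontrivial above $r$, because $[q,r]=1$.

For each type $t$ which occurs, fix a prime $r_t$ of that type. Choose a cochain $f^t$ on $G_K$ with $\partial f^t=u^t\cup u^{*t}$, and define $\fb_t$ and $\kappa_t$ as in Section \ref{ct}, taking for $\Sigma$ the places above $S\cup\{q,q'\}$. Since $\operatorname{disc}K=qq'$, we may assume $\Nm\fb_t<Q$. Let $\vartheta_t:G\to\{\pm1\}$ correspond to the Jacobi symbol modulo $\Nm\fb_t$.

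Fix an inertia element $\tau$ at $q$ with $\psi(\tau)=1$, and write $\sigma^\tau=\tau^{-1}\sigma\tau$. Let $r\neq r_t$ have type $t$, and let $\sigma$ be any Frobenius element at $r$. Then $\sigma$ and $\sigma^\tau$ are Frobenius elements at the two primes of $K$ above $r$. The character $\chi_{rr_t}$ is locally trivial on $\Sigma$. So Lemma \ref{overK} and Proposition \ref{variation}, applied to $A_{r_t}$, give
\[
s(q,r)s(q',r)=\delta_t\,\vartheta_t(\sigma)\,\kappa_t(\sigma)\,\kappa_t(\sigma^\tau),
\]
with a sign $\delta_t$ that does not depend on $r$ or $\sigma$.

Let $\Omega$ be the set of $\sigma\in G$ which act on $M$ as a transposition, fix $\sqrt q$ and $\sqrt{q'}$, and satisfy
\begin{gather*}
\xi(\sigma),\zeta(\sigma)\in(\sigma-1)M,\qquad b_q(\sigma),b_{q'}(\sigma)\notin(\sigma-1)M,\\
m_q(\sigma)=m_{q'}(\sigma),\qquad m^*_q(\sigma)=m^*_{q'}(\sigma).
\end{gather*}
By Lemma \ref{inertia}, apart from $O(1)$ primes $r\in\cR$, a Frobenius element at $r$ lies in $\Omega$ if and only if $r\in\cR(q,q')$. Define
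\[
\Phi(\sigma)=\sum_t\delta_t\,\vartheta_t(\sigma)\,\kappa_t(\sigma)\,\kappa_t(\sigma^\tau)\qquad(\sigma\in\Omega),
\]
and put $\Phi=0$ outside $\Omega$. This gives (2). The characters and cochains used to define $\Phi$ cut out a tower of boundedly many quadratic extensions of $F$. Its Galois closure $L$ satisfies (1).

It remains to prove (3). We have $H^1(S_3,M)=0$, and $M$ is absolutely irreducible. Since $\xi$ and $\zeta$ are independent, it follows that $(\xi,\zeta):G_F\to M^2$ is surjective. Take a basis $m_1,m_2$ of $M$, and choose $\gamma,\gamma'\in G_F$ mapping to $(m_1,0)$ and $(0,m_2)$. The element $\tau$ lies in $G_F$ and maps to $(0,0)$. Multiplying $\gamma'$ by $\tau$ if necessary, we may assume $\gamma'\in G_{FK}$. Put
\[
\gamma_1=[\tau,\gamma],\qquad z=[\gamma_1,\gamma'] .
\]
The image of $z$ lies in $I_q$. It is enough to show that $\Phi(z\sigma)=-\Phi(\sigma)$ for all $\sigma\in G$.

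Fix $t$ and drop it from the notation. The equations for $\partial u$ and $\partial f$ give
\begin{align*}
u([g,g'])&=\psi(g)\xi(g')+\psi(g')\xi(g)&&(g,g'\in G_F),\\
f([g,g'])&=e(u(g),u^*(g'))+e(u(g'),u^*(g))&&(g,g'\in G_{FK}).
\end{align*}
The first formula also holds for $u^*$, with $\zeta$ in place of $\xi$. In particular, for $g\in G_{FK}$,
\[
u(g^\tau)=u(g)+\xi(g),\qquad u^*(g^\tau)=u^*(g)+\zeta(g).
\]
Since $\xi$ and $\zeta$ vanish at $\gamma_1$, we obtain $u(\gamma_1)=u(\gamma_1^\tau)=m_1$ and $u^*(\gamma_1)=u^*(\gamma_1^\tau)=0$. Therefore
\begin{equation}\label{flip}
f(z)+f(z^\tau)=e(m_1,u^*(\gamma'))+e(m_1,u^*(\gamma')+m_2)=1 .
\end{equation}

The elements $z$ and $z^\tau$ are double commutators in $G_F$. Hence all quadratic characters of $G$ vanish on them, as do $\xi,\zeta,b_q,b_{q'}$ and $u,u^*,f_q,f_q^*,f_{q'},f_{q'}^*$. By their coboundary equations, all these functions are unchanged under left multiplication by $z$ or $z^\tau$. Thus $z\Omega=\Omega$. By \eqref{heis}, \eqref{kappa} and \eqref{flip}, multiplication by $z$ changes the sign of every term of $\Phi$.
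\end{proof}

\begin{proof}[Proof of Theorem \ref{cancel}]
Group the terms in the box by $r$ and by the value of $\beta(q,r)$. The Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_{q\in\cQ}\sum_{r\in\cR}s(q,r)\Bigr|^2\le16Q\sum_{q'\in\cQ}\sum_{q\in\cQ}\ \sum_{r\in\cR(q,q')}s(q,r)s(q',r),
\]
where we put $\cR(q,q)=\cR$. The terms with $q=q'$ contribute $O(Q^3)$. For fixed $q'$, the functions of Proposition \ref{frobenian} satisfy the hypotheses of Lemma \ref{largesieve} as $q$ runs over $\cQ\setminus\{q'\}$. So the sum over $q$ and $r$ is $O(\eta Q^2)$, and the right side is $O(\eta Q^4)$. Summing over the boxes proves the theorem.
\end{proof}

\section{Bounding the order of $\Sel_2(E)$}\label{bound}
In this section we show that $\#\Sel_2(E)\ll_\varepsilon N^\varepsilon$. We include a proof for completeness and claim no priority for the statement. The use of Vojta's inequality on $(\PP^1)^n$ to space out points is adapted from Jeong, Oh and Park \cite[\S2]{JOP}.

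Heights are absolute and logarithmic. Sums over the places $v$ of a number field $L$ carry the weights $[L_v:\Q_v]/[L:\Q]$. We write $d(L)$ for the logarithm of the root discriminant, and $N^{(1)}(D,P)$ for the truncated counting function.

\begin{thm}[Vojta's inequality]\label{vojta}
Let $W$ be a smooth projective variety over a number field $k$, let $D$ be a reduced normal crossings divisor, and let $\mathcal L$ be a big line bundle. Given $\nu\ge1$ and $\varepsilon>0$, there is a proper closed subset $Z\supset D$ such that
\[
h_{K_W+D}(P)\le N^{(1)}(D,P)+d(k(P))+\varepsilon h_{\mathcal L}(P)+O(1)
\]
for all $P\notin Z$ of degree at most $\nu$ over $k$.
\end{thm}
\begin{proof}
This has been announced by OpenAI. We use the statement in \cite[Thm.~2.2]{JOP}.
\end{proof}

Put $\mathbf z(s,t)=(s^2-t^2,\ i(s^2+t^2),\ 2st)$, so that $\sum\mathbf z_j^2=0$. Let $\Gamma\subset\GL_2(\Qb)$ be the group of substitutions which permute the three forms $\mathbf z_j^2$ up to sign. It is finite and stable under $G$. Fix a Galois number field $k$ containing $i$ and the entries of $\Gamma$, and a common denominator $n_0$ for these entries. In this section we enlarge $S$ by the primes dividing $n_0\operatorname{disc}k$. We write $\rad S$ for the product of its finite primes.

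\begin{lem}\label{spacing}
For $n\ge2$ and $\nu\ge1$ there is a proper closed subset $Z\subset(\PP^1)^n$ with the following property. Let $L\supset k$ be a number field of degree at most $\nu$ which is unramified outside $S$. Let $y_1,\dots,y_n\in\mathcal O_L^2$ be nonzero vectors with $([y_1],\dots,[y_n])\notin Z$. Then
\[
-\sum_{j<n}\sum_{v\mid S}\log\min_{g\in\Gamma}|\det(y_j,gy_{j+1})|_v\le3\max_jh([y_j])+2\log\rad S+O_{n,\nu}(1).
\]
Neither $Z$ nor the implied constant depends on $S$.
\end{lem}
\begin{proof}
On $X=(\PP^1)^n$, with coordinates $w_j$, consider the divisors
\[
D_{\mathbf g}=\sum_{j<n}\{w_j=g_jw_{j+1}\}\qquad(\mathbf g\in\Gamma^{n-1}).
\]
Each has normal crossings. Let $\pi:W\to X$ be a log resolution of their union, let $D$ be the reduced preimage of that union, and let $R=K_W-\pi^*K_X\ge0$. Logarithmic forms pull back to logarithmic forms, so $R+D\ge\pi^*D_{\mathbf g}$ for every $\mathbf g$.

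In terms of local heights $\lambda$, we have
\[
N^{(1)}(D,P)\le\log\rad S+\sum_{v\nmid S}\lambda_{D,v}(P)+O(1).
\]
Also $d(L)\le\log\rad S+O_\nu(1)$. Apply Theorem \ref{vojta} with $\mathcal L=\pi^*\mathcal O(1,\dots,1)$ and $\varepsilon=1/n$. Outside a proper closed subset we get
\[
\sum_{v\mid S}\max_{\mathbf g}\sum_{j<n}\log\frac{\|y_j\|_v\,\|y_{j+1}\|_v}{|\det(y_j,g_jy_{j+1})|_v}\le\Bigl(2+\frac1n\Bigr)\sum_jh([y_j])+2\log\rad S+O_{n,\nu}(1).
\]
Since $y_j$ is integral, $\sum_{v\mid S}\log\|y_j\|_v\ge h([y_j])$. The lemma follows.
\end{proof}

\begin{lem}\label{matrices}
To each $\xi\in\Sel_2(E)$ one can attach a matrix $U_\xi\in\GL_2(\Qb)$ such that:
\begin{enumerate}
\item $\sigma U_\xi=g_{\xi,\sigma}U_\xi$ with $g_{\xi,\sigma}\in\Gamma$, for all $\sigma\in G$;
\item the field $k(U_\xi)$ has bounded degree and is unramified outside $S$;
\item the subsets $U_\xi\PP^1(\Q)$ of $\PP^1(\Qb)$ are pairwise disjoint.
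\end{enumerate}
\end{lem}
\begin{proof}
Write $E$ as $y^2=\prod(x-\theta_j)$, with an integral cubic whose discriminant is an $S$-unit. Let $F_3=\Q(\theta)$ be the cubic field, and use subscripts for conjugates. Put $c_1=\theta_2-\theta_3$, $c_2=\theta_3-\theta_1$ and $c_3=\theta_1-\theta_2$.

The class $\xi$ is represented by some $\alpha\in F_3^\times$ with square norm and with even valuations outside $S$. The equation $\sum c_j\alpha_j\gamma_j^2=0$ in $\gamma\in F_3$ defines a smooth conic over $\Q$. At every place there is a local point of $E$ with $x-\theta=\alpha\gamma^2$, and $\sum c_j(x-\theta_j)=0$. So the conic is everywhere locally soluble. It therefore has a rational parametrization $\gamma(X)$ by quadratic forms in $X=(X_1,X_2)$.

Two parametrizations of a conic differ by a linear substitution. Hence there is a matrix $U$, unique up to sign, with
\[
\sqrt{c_j\alpha_j}\,\gamma_j(X)=\mathbf z_j(UX)\qquad(j=1,2,3).
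\]
Galois permutes the forms $c_j\alpha_j\gamma_j(X)^2$ up to sign. This proves (1), and hence the bound on the degree.

The coefficients on the left lie in a field unramified outside $S$. So inertia at a prime $p\notin S$ acts on $U$ by signs, and by (1) it acts in the same way at all places above $p$. Multiplying the parametrization by $p$ multiplies $U$ by $\sqrt p$. In this way we arrange (2).

Finally, for nonzero $X\in\Q^2$ the point $[UX]$ determines $\alpha\gamma(X)^2\in F_3^\times$ up to a rational factor. The condition that the norm be a square determines this factor up to squares. So the point determines $\xi$, which is (3).
\end{proof}

\begin{prop}\label{selmer}
For every $\varepsilon>0$ we have $\#\Sel_2(E)\ll_\varepsilon N^\varepsilon$.
\end{prop}
\begin{proof}
Fix an embedding $\Qb\to\Qb_p$ for each $p\le\infty$. The field $\Q_p$ has boundedly many extensions of any given degree, uniformly in $p$. So the cocycle $\sigma\mapsto g_{\xi,\sigma}$ has boundedly many possible restrictions to $G_{\Q_p}$. Let $\Xi$ be a set of classes whose restrictions agree at every $p\in S$. Since $C^{\#S}\ll_\varepsilon N^\varepsilon$, it is enough to bound $\#\Xi$.

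For $\xi,\xi'\in\Xi$ and $p\in S$ we have $U_\xi^{-1}U_{\xi'}\in\GL_2(\Q_p)$. In particular the real plane $\Pi=U_\xi\R^2\subset\C^2$ does not depend on $\xi$. It belongs to a finite list determined by $\Gamma$. Put
\[
\Lambda_\xi=\{y\in U_\xi\Q^2: gy\in\Zb^2\text{ for all }g\in\Gamma\}.
\]
The conjugates of a vector $y\in U_\xi\Q^2$ lie in $\Gamma y$. So nonzero vectors of $\Lambda_\xi$ have length $\gg1$, and $\Lambda_\xi$ is a lattice in $\Pi$. For the same reason, integrality above $p$ can be tested in the fixed embedding. Change bases so that $\Lambda_\xi=U_\xi\Z^2$. Then
\begin{equation}\label{samelattice}
U_\xi^{-1}U_{\xi'}\in\GL_2(\Z_p)\qquad(\xi,\xi'\in\Xi,\ p\in S\text{ finite}).
\end{equation}

Let $L=k(U_\xi)$, which is Galois over $\Q$. For $x\in\mathcal O_L^2$, the vector $n_0\sum_\sigma g_{\xi,\sigma}^{-1}\sigma x$ lies in $\Lambda_\xi$, where $\sigma$ runs over $\Gal(L/\Q)$. Inverting the matrix of conjugates of an integral basis shows that the $\Zb$-span of these vectors contains $n_0\operatorname{disc}(L)\Zb^2$. Thus $\det U_\xi$ divides $(n_0\operatorname{disc}L)^2$, and in particular it is an $S$-unit. Its conjugates differ from it by roots of unity. By \eqref{samelattice} and the product formula, the number
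\[
\delta=|\det U_\xi|_\infty=\prod_{p\in S,\,p<\infty}|\det U_\xi|_p^{-1}
\]
is independent of $\xi\in\Xi$, and $1\le\delta\le N^C$.

The lattice $\Lambda_\xi$ has covolume $\asymp\delta$ and first minimum $\gg1$, so its second minimum is $O(\delta)$. It therefore has $\gg\delta$ primitive vectors of length $O(\delta)$. By Lemma \ref{matrices}(3), the lattices together supply $\gg\delta\#\Xi$ such vectors with distinct directions in $\Pi$.

Let $J$ be a fixed integer. Either $\#\Xi\ll J$, or some $J$ of these directions lie within an angle $O(J/(\delta\#\Xi))$. In the second case, any two of the corresponding vectors satisfy $|\det(y,y')|_\infty\ll J\delta/\#\Xi$. By \eqref{samelattice} they also satisfy $|\det(y,y')|_p\le|\det U_\xi|_p$ for finite $p\in S$. Hence
\[
\prod_{p\in S}|\det(y,y')|_p\ll J/\#\Xi .
\]
By Lemma \ref{matrices}(1), for every place $v$ above $p$ there is a $g\in\Gamma$ with $|\det(y,gy')|_v=|\det(y,y')|_p$.

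Now fix $n$. Any $n$ of our vectors lie in a field of degree $O_n(1)$ unramified outside $S$. Let $Z$ be the corresponding set in Lemma \ref{spacing}. Choose a nonzero multihomogeneous polynomial vanishing on $Z$, and take $J$ larger than its degree. Then some $n$-tuple of our $J$ directions lies outside $Z$. Their heights are $O(\log N)$, so Lemma \ref{spacing} gives
\[
(n-1)\log\#\Xi\le C\log N+O_n(1),
\]
with $C$ absolute. Since $n$ is arbitrary, the proposition follows.
\end{proof}

\section{Curves with surjective mod-2 representations}\label{proofs}

\begin{proof}[Proof of Theorem \ref{core}]
Put $D=2^{\omega(N)}\,\#\Sel_2(E)\,\log Q$. Recall that $B(E)\ll\log N$. Considering the cases $Q\le N$ and $Q>N$ separately, we see that if $C_0$ is large enough, then $D$ is large and
\begin{equation}\label{small}
\eta\le D^{-13}.
\end{equation}

Localization at a transposition prime defines a linear form on $\Sel_2(E)$. By the pigeonhole principle there is a set $\cP$ of $\gg Q/D$ transposition primes in $(Q,2Q]$ which satisfy condition (a) of Section \ref{second} and all define the same form $\lambda$.

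Suppose $\lambda\neq0$, and choose $q_0\in\cP$. By Lemma \ref{change}, $\Sel(\{q_0\})=\ker\lambda$, and this group is trivial at every other prime of $\cP$. Apply Corollary \ref{symbols} with $T=\{q_0\}$. It gives a prime $q_1\in\cP$ such that $[q_1,r]=0$ for at least a third of the primes $r\in\cP$. The group
\[
\Sel_2(E^{q_0q_1})=\ker\lambda\oplus\langle b_{q_1}\rangle
\]
has the same order as $\Sel_2(E)$ and is trivial at those $r$. At least a quarter of them share their square classes at $q_0$ and $q_1$. Replace $E$ by $E^{q_0q_1}$ and $\cP$ by this subset. This changes $\log NQ$ by a bounded factor, so \eqref{small} still holds if $C_0$ is large enough.

We may thus assume (a) and (b), and it is enough to find a good pair $(q,r)$ for which $\Sel_{2^\infty}(E^{qr})$ has corank at most one. By Corollary \ref{symbols} there are $\gg Q^2/D^2$ good pairs. Suppose that all of them give corank at least two. Sum the inequality of Lemma \ref{count} over the good pairs, and apply Theorem \ref{cancel} to each of the fewer than $(\#V)^2$ independent pairs $\xi,\zeta$. The result is
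\[
Q^2D^{-2}\ll(\#V)^4\eta^{1/2}Q^2\le D^{-5/2}Q^2,
\]
which is false for large $D$.
\end{proof}

We need two more announced results.

\begin{thm}\label{qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{thm}
\begin{proof} See \cite{OQRH}. \end{proof}

\begin{thm}\label{converse}
If $A/\Q$ is an elliptic curve and $\Sel_{2^\infty}(A)$ has corank zero or one, then $\ran(A)$ equals that corank.
\end{thm}
\begin{proof} See \cite{OGold}. \end{proof}

The following form of the main theorem does not use Vojta's inequality.

\begin{thm}\label{explicit}
There are admissible integers $d$ of both signs such that $\ran(E^d)\le1$ and
\[
\log|d|\ll\sqrt{B(E)\log N}.
\]
\end{thm}
\begin{proof}
Theorem \ref{qrh} and the explicit formula give
\begin{equation}\label{pnt}
\sum_{p\le x}\chi(p)\log p\ll x^{7/8}(\log mx)^2
\end{equation}
for every nonprincipal character $\chi$ modulo $m$. Take $\log Q=C\sqrt{B(E)\log N}$ with $C$ large. The character of $\Q(\sqrt\Delta)$ is nonprincipal and has conductor dividing $8N$. So \eqref{pnt} verifies the hypothesis of Theorem \ref{core}. That theorem and Theorem \ref{converse} give a positive $d$.

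For the other sign, apply \eqref{pnt} to the real characters modulo $8N$, of which there are at most $2^{\omega(N)+2}$. By orthogonality there is a prime $p_0$ such that $-p_0$ is admissible and $\log p_0\ll\omega(N)+\log\log N$. The curve $E'=E^{-p_0}$ has conductor $Np_0^2\le N^C$. Its Kummer conditions differ from those of $E$ only at $p_0$ and $\infty$, so $B(E')\ll B(E)$. Apply the first part to $E'$, and multiply the resulting integer by $-p_0$.
\end{proof}

For example, if $\dim\Sel_2(E)$ and $\omega(N)$ are $O(\log\log N)$, the bound is $|d|\le\exp(O(\sqrt{\log N\log\log N}))$.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{heegner}]
By Proposition \ref{selmer}, $B(E)=o(\log N)$ as $N\to\infty$, uniformly in $E$. So the two integers of Theorem \ref{explicit} are $O_\varepsilon(N^\varepsilon)$. For admissible $d$, the root number of $E^d$ is that of $E$ multiplied by the sign of $d$. Hence one twist has analytic rank zero and the other has analytic rank one.

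Suppose $\ran(E)\le1$, let $d$ be the negative one of the two integers, and put $K=\Q(\sqrt d)$. Then $\ran(E)+\ran(E^d)=1$, so $L'(E/K,1)\ne0$. The Gross--Zagier formula \cite{GZ} shows that $y_K$ is nontorsion.
\end{proof}

\section{Curves with nonsurjective mod-2 representations}\label{remaining}
Our proof does not cover curves with a rational point of order two or with square discriminant. If $\Delta$ is a square, there are no transposition primes. In both cases there can also be independent classes $\xi,\zeta$ for which $(\xi,\zeta):G_F\to M^2$ is not surjective, and for these the construction leading to \eqref{flip} can fail. We expect Theorem \ref{main} to hold for these curves too, but such pairs need a separate argument.

\end{document}
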